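# Growth exponents of quantum walks with decoherent coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brun, Carteret and Ambainis showed that dephasing the coin of the Hadamard walk makes the variance of position linear in time. We find the long-time behavior for every finite-dimensional coin, flip and noise channel, with no spectral hypothesis. The variance is either bounded or asymptotic to $Ct^\alpha$ with $\alpha$ rational. For a generic initial coin state, the exponents that occur are exactly $0$, $1$, $2$ and the fractions between $0$ and $2$ with even denominator. Unital noise gives precisely those outside the interval $(0,1)$. We also solve the Hadamard walk with dephasing along an arbitrary axis, and find a family of axes for which the variance grows as $t^{3/2}$.

## I. Introduction

A classical particle that steps left or right on the toss of a fair coin has variance $t$ after $t$ steps. If the coin is a quantum system and the toss is unitary, the paths interfere and the variance typically grows as $t^2$. The exponent is therefore often used to judge how classical a noisy walk has become.

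Brun, Carteret and Ambainis [1] set up the problem for a general coin subject to a general completely positive map, and solved one case. If the coin of the Hadamard walk is measured in the right/left basis with probability $p$ per step, then

$$\operatorname{Var}_t\sim\Big(1+\frac{2(1-p)^2}{p(2-p)}\Big)t. \tag{1.1}$$

Their calculation uses the fact that, at each momentum, the evolution superoperator has a single eigenvalue of modulus one. They asked what happens when it has more.

The general results obtained since then keep a hypothesis of this kind. Under it, Fan, Feng, Xiong and Yang [2] proved that $x/\sqrt t$ tends to a mixture of Gaussians, and Xiong and Yang [3] extended this to larger coins. Reference [2] also covers every two-level flip for the noise used in (1.1). Ahlbrecht, Vogts, Werner and Werner [4] and Joye [5] proved diffusive limit theorems for wide classes of random coins under related spectral conditions, and [4] examines individual examples where the conditions fail. Moments have been computed for several other noise models [6], recently for the $X$, $Y$, $Z$ and depolarizing channels [7], with linear growth as the result.

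Intermediate exponents are known in related systems. They have been reported for walks with correlated noise [8]. They also arise when scattering vanishes at special momenta, as in the random dimer model [9] and in the fermion dephasing models of Wang, Fang and Ren [10], where the order of vanishing tunes the exponent. Our examples use this last mechanism. These works do not say which growth laws are possible for a decoherent coin.

In this paper we answer that question for the whole class of walks defined in [1]. For every initial coin state the variance is bounded (we then write $\alpha=0$) or obeys $\operatorname{Var}_t\sim Ct^\alpha$ with $\alpha$ rational. Almost all initial states share one exponent, and the set of its possible values is exactly

$$\mathcal E=\{0,1,2\}\cup\{\alpha\in\mathbb Q\cap(0,2):\ \alpha\text{ has even denominator in lowest terms}\}. \tag{1.2}$$

In section II we derive the power law and work out the Hadamard walk with an arbitrary dephasing axis. In section III we determine the possible exponents. Section IV gives our conclusions.

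## II. Variance of the decoherent walk

### A. The walk and its environment

We use the model of [1]. The particle starts at $x=0$. The coin has dimension $D\ge2$ and initial density operator $\rho$. Each step has three parts:

1. A channel with Kraus operators $A_\mu$, $\sum_\mu A_\mu^\dagger A_\mu=I$, acts on the coin.
2. A unitary $U$ flips the coin.
3. The particle moves one site right or left according to orthogonal projectors $P_R$, $P_L$ with $P_R+P_L=I$.

The noise is *unital* if also $\sum_\mu A_\mu A_\mu^\dagger=I$.

Put $Z=P_R-P_L$. Under the transform $\psi\mapsto\sum_xe^{-ikx}\psi(x)$, position becomes $i\partial_k$ and the conditional shift becomes $e^{-ikZ}$. In a frame moving with velocity $v\in[-1,1]$, one step has Kraus operators

$$K_\mu(k)=e^{-ik(Z-v)}UA_\mu .$$

We keep the record of the noise in an environment, using the isometry

$$V_t=\sum_{\mu_1,\dots,\mu_t}K_{\mu_t}\cdots K_{\mu_1}\otimes|\mu_1\dots\mu_t\rangle,\qquad X_t=i\partial_kV_t .$$

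Operators on the coin are understood to act trivially on records already written. Then

$$V_{t+r}=V_rV_t,\qquad X_{t+r}=X_rV_t+V_rX_t,\qquad X_1=(Z-v)V_1. \tag{2.1}$$

Coin observables evolve by $T_k(Y)=V_1^\dagger YV_1$, the adjoint of the superoperator $\mathcal L_k$ of [1]. This map is completely positive and fixes $I$, so it is a contraction in the operator norm. It is a trigonometric polynomial in $k$, and we usually omit the subscript.

We write $f\lesssim g$ if $f\le cg$ for a constant $c$, write $f\asymp g$ if also $g\lesssim f$, and write $f\sim g$ if $f/g\to1$.

### B. The first two moments

Define

$$S_t(Y)=V_t^\dagger YX_t,\qquad F_t=S_t(I)=\sum_{j=1}^tT^j(Z-v),\qquad G_t=X_t^\dagger X_t .$$

The operator $F_t$ is Hermitian and $F_t^2\le G_t$. By Parseval's identity,

$$\langle x\rangle_t-vt=\int\frac{dk}{2\pi}\operatorname{Tr}\rho F_t,\qquad \Sigma_t\equiv\langle(x-vt)^2\rangle_t=\int\frac{dk}{2\pi}\operatorname{Tr}\rho G_t. \tag{2.2}$$

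From (2.1) we get $S_{t+r}=S_tT^r+T^tS_r$ and

$$F_{t+r}=F_t+T^tF_r,\qquad G_{t+r}=G_t+T^tG_r+S_t(F_r)+S_t(F_r)^\dagger. \tag{2.3}$$

Let $0<s<1$, $z=1-s$ and $R=(1-zT)^{-1}$. Summing these recursions with $r=1$ gives

$$\Phi(s,k)\equiv s\sum_{t\ge0}z^t\operatorname{Tr}\rho G_t=z\operatorname{Tr}\rho\,R(G_1)+2z^2\operatorname{Re}\operatorname{Tr}\rho\,RS_1R(F_1). \tag{2.4}$$

This is the second moment at momentum $k$, averaged over times of order $1/s$. It is a rational function of $s$ and $e^{ik}$.

### C. The long-time limit

Since $T$ is a contraction, its eigenvalue $1$ is semisimple. If $E_k$ is the corresponding spectral projection, then at each fixed $k$

$$F_t=t\,E_k(Z-v)+O(1). \tag{2.5}$$

By dominated convergence $\langle x\rangle_t/t$ has a limit. From now on $v$ denotes that limit.

Consider the generating function $\sum_t\Sigma_tz^t$. By (2.2) and (2.4), it is the integral over $|w|=1$ of a rational function of $z$ and $w=e^{ik}$. On a small interval of $z$ it is therefore a finite sum of residues, taken at poles that are algebraic functions of $z$. So it is itself algebraic. This is the classical argument for diagonals of rational functions [11].

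We now use the standard theorem on coefficients of algebraic functions [12, Theorem VII.8]. Up to an exponentially smaller error, the $t$-th coefficient is a finite sum over the singularities $\zeta$ on the circle of convergence. Each contributes $\zeta^{-t}$ times an asymptotic series in decreasing rational powers of $t$ with a common denominator.

Here $0\le\Sigma_t\le4t^2$. Hence either $\Sigma_t$ is bounded, or

$$\Sigma_t=t^\alpha\Big(\sum_jc_j\omega_j^t+o(1)\Big),$$

where $\alpha\in(0,2]$ is rational, the $c_j$ are nonzero, and the $\omega_j$ are distinct points of the unit circle.

The oscillating terms cannot be present. By (2.1), $|\Sigma_{t+1}^{1/2}-\Sigma_t^{1/2}|\le2$, so $\Sigma_{t+1}-\Sigma_t=O(t^{\alpha/2})$. Thus $\sum_jc_j(\omega_j-1)\omega_j^t\to0$. The mean square of this sequence is $\sum_j|c_j(\omega_j-1)|^2$, so only $\omega_j=1$ occurs. Therefore $\Sigma_t\sim Ct^\alpha$ with $C>0$.

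It remains to show that $(\langle x\rangle_t-vt)^2=o(\Sigma_t)$. For $\alpha=2$ this is the definition of $v$. For $0<\alpha<2$, put $\varphi_t(k)=\operatorname{Tr}\rho F_t$, so that $\int\varphi_t^2\,dk/2\pi\le\Sigma_t$. Fatou's lemma and (2.5) show that $\varphi_t(k)$ is bounded in $t$ for almost every $k$. The functions $\varphi_t/\sqrt{\Sigma_t}$ thus tend to zero almost everywhere and are bounded in $L^2$. They therefore tend to zero in $L^1$, as required. We have proved the following.

**Theorem 1.** *For every coin, flip, noise channel and initial coin state, either $\operatorname{Var}_t$ and $\Sigma_t$ are both bounded, or*

$$\operatorname{Var}_t\sim\Sigma_t\sim Ct^\alpha$$

*with $C>0$ and $\alpha\in(0,2]$ rational.*

In the second case, $C$ and $\alpha$ can be read off from

$$\int\frac{dk}{2\pi}\,\Phi(s,k)\sim C\,\Gamma(\alpha+1)\,s^{-\alpha},\qquad s\to0. \tag{2.6}$$

### D. The initial state

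Let $\alpha_*$ be the exponent for $\rho=I/D$. Variance is concave under mixing, so $\rho\ge\epsilon\rho'$ implies $\operatorname{Var}_t(\rho)\ge\epsilon\operatorname{Var}_t(\rho')$. Hence $\alpha\le\alpha_*$ for all states, with equality for those of full rank.

Equality also holds for almost every pure state $\phi$. To see this, let $\alpha_*>0$. Let $\bar F$ and $\bar G$ be the coin operators that give the first two moments at time $t$, centered at the mean position for $I/D$. Then $\operatorname{Tr}\bar F=0$ and $\bar F^2\le\bar G$. The average of $\operatorname{Var}_t(\phi)$ over the unit sphere is

$$\frac{\operatorname{Tr}\bar G}{D}-\frac{\operatorname{Tr}\bar F^2}{D(D+1)}\ \ge\ \frac{D}{D+1}\operatorname{Var}_t(I/D).$$

By Theorem 1, the quartic polynomials $\operatorname{Var}_t(\phi)/t^{\alpha_*}$ converge on the sphere. Their limit is a polynomial with positive average, so it vanishes only on a null set. We call $\alpha_*$ the *generic exponent* of the walk.

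### E. The Hadamard walk with tilted dephasing

Take $D=2$, $Z=\sigma_z$ and $U=(\sigma_x+\sigma_z)/\sqrt2$. At each step, let $\mathbf n\cdot\boldsymbol\sigma$ be measured with probability $p\in(0,1]$, where $\mathbf n$ is any unit vector. Put $q=1-p$ and $\vartheta=2k$.

Bloch vectors evolve by $M=O\Lambda$. Here $\Lambda=q+p\,\mathbf n\mathbf n^{\mathsf T}$, and $O$ is the map $(r_x,r_y,r_z)\mapsto(r_z,-r_y,r_x)$ followed by a rotation through $\vartheta$ about the third axis. The anticommutator of $Z$ with $T^jZ$ is $2(M^j)_{33}I$. So (2.3), with $v=0$, gives for every initial state

$$s\sum_tz^t\langle x^2\rangle_t=\frac zs\,\big(2J(s)-1\big),\qquad J(s)=\int\frac{d\vartheta}{2\pi}\,\big[(1-zM)^{-1}\big]_{33}. \tag{2.7}$$

We will find that this is $o(s^{-2})$, which confirms that $v=0$.

We have $\operatorname{tr}O=-\cos\vartheta$, $\det M=q^2$, and the adjugate of $M$ is $q(1-p\,\mathbf n\mathbf n^{\mathsf T})O^{\mathsf T}$. Let

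$$\nu=\mathbf n^{\mathsf T}O\mathbf n=n_xn_z+(n_xn_z-n_y^2)\cos\vartheta+n_y(n_x+n_z)\sin\vartheta .$$

The determinant of $1-M$ and its $(3,3)$ cofactor are then

$$\det(1-M)=(1-q^2)(1-\nu),\qquad \operatorname{cof}_{33}=q(1+\cos\vartheta)+p(1-\nu)+p^2n_xn_z. \tag{2.8}$$

The oscillating part of $\nu$ has squared amplitude $(1-n_xn_z)^2-\delta^2$, where $\delta=|n_x-n_z|$. So the determinant has a zero if and only if $\delta=0$.

If $\delta>0$ we may set $s=0$ in $J$ and use

$$\int\frac{d\vartheta}{2\pi}\frac1{1-\nu}=\frac1\delta,\qquad \int\frac{d\vartheta}{2\pi}\frac{\cos\vartheta}{1-\nu}=\frac{n_xn_z-n_y^2}{\delta(1-n_xn_z+\delta)} .$$

With (2.6), this gives

$$\operatorname{Var}_t\sim\left\{\frac p{2-p}+\frac2{p(2-p)\delta}\left[p^2n_xn_z+(1-p)\frac{1-n_y^2+\delta}{1-n_xn_z+\delta}\right]\right\}t. \tag{2.9}$$

The coefficient is positive, because $n_xn_z\ge-\delta^2/4$ and $\delta\le\sqrt2$. For $\mathbf n=(0,0,1)$ we recover (1.1).

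If $\delta=0$, then $1-\nu=(1-n_z^2)[1-\cos(\vartheta-\vartheta_0)]$ for an angle with $1+\cos\vartheta_0=2n_z^2/(1-n_z^2)$. At $\vartheta_0$ the rotation $O$ fixes $\mathbf n$. The eigenvalues of $M$ there are $1$ and $qe^{\pm i\psi}$, where $1+2\cos\psi=-\cos\vartheta_0$. Near $s=0$, $\vartheta=\vartheta_0$ we therefore have

$$\det(1-zM)\sim d\,s+\tfrac12(1-q^2)(1-n_z^2)(\vartheta-\vartheta_0)^2,\qquad d=|1-qe^{i\psi}|^2=\frac{1+q^2-p^2n_z^2}{1-n_z^2}.$$

By (2.8) the cofactor tends to $n_z^2d$. For $n_z\ne0$, integrating the resulting Lorentzian gives $J\sim n_z^2\big[d/(2(1-q^2)(1-n_z^2)s)\big]^{1/2}$. Thus, when $n_x=n_z\neq0$,

$$\operatorname{Var}_t\sim\frac{8n_z^2}{3(1-n_z^2)}\sqrt{\frac{1+(1-p)^2-p^2n_z^2}{2\pi p(2-p)}}\;t^{3/2}. \tag{2.10}$$

In the remaining case $n_x=n_z=0$, the integrand of $J$ stays bounded and tends to $1/(1-q^2)$ almost everywhere, so (1.1) holds again.

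The axis $\mathbf n=(1,0,1)/\sqrt2$ has a simple meaning: the Hadamard flip is skipped with probability $\epsilon=p/2$. In that case (2.10) becomes $\frac43\sqrt{(1-\epsilon)/(\pi\epsilon)}\;t^{3/2}$.

## III. The growth exponent

We return to a general coin. In subsections A and B we assume $\alpha>0$.

### A. Slow modes

Fix a momentum $k_0$ and put $\kappa=k-k_0$. The eigenvalues $\lambda_j$ of $T$ have Puiseux expansions in $\kappa$. Either $\lambda_j\equiv1$, in which case we put $n_j=\infty$ and $|\kappa|^{n_j}=0$, or

$$1-\lambda_j\sim c_j\kappa^{n_j},\qquad c_j\ne0,$$

with $n_j\ge0$ rational.

Continuing a branch to $\arg\kappa=l\pi$ gives another eigenvalue at real momentum, which must lie in the closed unit disc. Hence $\operatorname{Re}(c_je^{i\pi ln_j})\ge0$ for every integer $l$. The powers of a root of unity of order at least three do not fit in a closed half plane bounded by a line through the origin. It follows that

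$$\text{each finite } n_j\text{ is an integer, and }c_j\text{ is purely imaginary if }n_j\text{ is odd.} \tag{3.1}$$

Restrictions of this type are familiar for stable polynomials [13].

The orders $n_j$ are also bounded. Conjugation by $e^{ikZ}$ has eigenvalues $1$ and $e^{\pm2ik}$, the last two each with multiplicity at most $D^2/4$. So the coefficients of $\det(\lambda-T_k)$, expanded in powers of $\lambda-1$, are trigonometric polynomials in $2k$ of degree at most $D^2/4$. The lowest nonzero coefficient is $\prod_{n_j<\infty}(1-\lambda_j)$. Its zero at $k_0$ has order at most $D^2/2$, so every finite $n_j$ is at most $D^2/2$.

Next we estimate $\Phi$ for small $s$ and $\kappa$. By (2.4),

$$\mathcal P(s,\kappa)\equiv\Phi\,\det(1-zT)^2=\sum_hp_h(\kappa)s^h$$

is a nonnegative polynomial in $s$ with analytic coefficients. Since $1-z\lambda_j=s+z(1-\lambda_j)$ and $\operatorname{Re}(1-\lambda_j)\ge0$, we have $|1-z\lambda_j|\asymp s+|\kappa|^{n_j}$.

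By its definition $\Phi/s$ is nonincreasing in $s$. Hence $\mathcal P(s',\kappa)\lesssim\mathcal P(s,\kappa)$ for $s\le s'\le2s$. All norms on polynomials of bounded degree are equivalent, so

$$\mathcal P(s,\kappa)\asymp\max_{s\le s'\le2s}\mathcal P(s',\kappa)\asymp\sum_h|p_h(\kappa)|\,s^h .$$

Each nonzero $|p_h|$ is comparable to a power of $|\kappa|$, so $\mathcal P(s,-\kappa)\asymp\mathcal P(s,\kappa)$. We can therefore repeat the argument for $\mathcal P(s,\kappa)+\mathcal P(s,-\kappa)$, whose coefficients vanish to even order. This gives a finite set of indices $h$ and integers $l_h\ge0$ such that

$$\Phi\asymp\frac{\sum_hs^h\kappa^{2l_h}}{\prod_j(s+|\kappa|^{n_j})^2}. \tag{3.2}$$

Put $|\kappa|=s^y$ with $y\ge0$. Then $|\kappa|\Phi\asymp s^{-e(y)}$, where

$$e(y)=-y+\max_h(-h-2l_hy)+2\sum_j\min(1,n_jy),$$

and the minimum is read as $1$ when $n_j=\infty$. Each linear piece of $e$ has an integer intercept and an odd slope. In particular no piece is flat, and the last one decreases. Since $d\kappa=|\kappa|\log(1/s)\,dy$ in absolute value, the integral of $\Phi$ over a neighborhood of $k_0$ is comparable to $s^{-\max e}$.

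Finitely many such neighborhoods cover the circle. By (2.6), there is a $k_0$ with $\max e=\alpha$. If the maximum is at $y=0$, then $\alpha$ is an integer. Otherwise it is at a concave corner, which must be $y=1/n$ with $n$ one of the finite positive $n_j$. In that case

$$\alpha=\text{integer}+\frac{\text{odd integer}}{n}. \tag{3.3}$$

So far the initial state has been arbitrary, and we have proved:

**Proposition 2.** *For every initial coin state, the denominator of $\alpha$ is at most $D^2/2$.*

### B. Odd denominators

Now take $\rho=I/D$. We show that $n$ in (3.3) cannot be odd. This implies $\alpha_*\in\mathcal E$.

The idea is as follows. A corner of $e$ means that the growth of the second moment slows down at time $\kappa^{-n}$. For odd $n$, (3.1) says that the coin evolves reversibly on this time scale, and we will see that reversible motion cannot cause the slowdown.

Suppose that $n$ is odd. Let $b$ and $a$ be the intercepts of the pieces of $e$ just to the left and just to the right of $1/n$. They are integers with $b<\alpha<a$. Hence

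$$b\le1\le a,\qquad\text{and either } a\ge2 \text{ or } b\le0. \tag{3.4}$$

Take $\kappa>0$ and $N^2=\kappa^{-1-n\alpha}$. For each fixed $u>0$ and all sufficiently small $\kappa$,

$$\Phi(\kappa^n/u,\,k)\asymp N^2u^a\quad(u\le1),\qquad \Phi(\kappa^n/u,\,k)\asymp N^2u^b\quad(u\ge1), \tag{3.5}$$

with constants independent of $u$. As $n\alpha$ is a positive integer, $\gamma=\lim_{\kappa\to0}1/(\kappa N)$ is $0$ or $1$.

**Step 1: rescaled moments.** Let $N_t=\max_{j\le t}\|X_j\|$. By (2.1), $\|X_j\|\le\|X_{j+r}\|+\|X_r\|$. Squaring and averaging over $0\le r<t$ gives $N_t^2\lesssim\Phi(1/t,k)$. Equation (2.1) also gives $\|X_j\|\le(1+j/t)N_t$, which yields the reverse bound. Thus

$$N_t^2\asymp\Phi(1/t,k)\qquad(t\ge2). \tag{3.6}$$

Let $\kappa\to0$ through values for which $\kappa^{-n}$ is a factorial. For each rational $u>0$, the time $t=u\kappa^{-n}$ is then eventually an integer. We have $\|S_t\|^2\le\|G_t\|\le N_t^2$. Along a diagonal subsequence, the limits

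$$\mathsf S_u=\lim S_t/N,\qquad \mathsf F_u=\lim F_t/N,\qquad \mathsf G_u=\lim G_t/N^2$$

therefore exist for all such $u$. They satisfy

$$\|\mathsf F_u\|^2\le\|\mathsf G_u\|\lesssim\min(u^a,u^b). \tag{3.7}$$

Not all the $\mathsf G_u$ vanish. If they did, then for $t=\kappa^{-n}$ and any fixed $j$ we could cut $[0,t]$ into $j$ equal parts and obtain $N_t\le N_{t/j}+o(N)$. By (3.5) and (3.6) this would give $1\lesssim j^{-a/2}$ for all $j$, which is false.

**Step 2: the slow dynamics.** Let $P_\kappa$ be the spectral projection of $T$ onto the eigenvalues with $n_j\ge n$, and put $L_\kappa=\kappa^{-n}(T-1)P_\kappa$. For small complex $\kappa\ne0$, these are exactly the eigenvalues inside the circle $|\lambda-1|=|\kappa|^{n-1/2}$. Integrating the resolvent around that circle and using Cramer's rule shows that $P_\kappa$ and $L_\kappa$ are meromorphic at $\kappa=0$.

To see that they are bounded for $\kappa>0$, consider

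$$Q_s=s(1-zT)^{-1}=s\sum_rz^rT^r,$$

which is a completely positive contraction fixing $I$.

- For $s=\kappa^{n-1/2}$, the eigenvalues of $Q_s$ tend to $1$ on the range of $P_\kappa$ and to $0$ on its kernel. By Cramer's rule the resolvent of $Q_s$ is bounded on the circle of radius $1/2$ about $1$. Hence $P_\kappa$ is bounded.
- For $s=\kappa^n$, the eigenvalues of $Q_s$ on the range of $P_\kappa$ stay away from zero. Its inverse there, $1-zL_\kappa$, is therefore bounded.

So $P_\kappa$ and $L_\kappa$ are analytic at $0$. Call their values there $P$ and $L$.

Take $s=\kappa^{n-1/2}$ again. Then $Q_sP_\kappa=(1-z\kappa^{1/2}L_\kappa)^{-1}P_\kappa\to P$. The map $Q_s(1-P_\kappa)$ is bounded and its eigenvalues tend to zero, so its $D^2$-th power tends to zero by the Cayley–Hamilton theorem. Therefore, with $t=u\kappa^{-n}$,

$$Q_s^{D^2}\to P,\qquad T^tP_\kappa=(1+\kappa^nL_\kappa)^tP_\kappa\to\theta_u\equiv e^{uL}P. \tag{3.8}$$

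Both $T^tP$ and $PT^t$ also tend to $\theta_u$. It follows that $P$ and $\theta_u$, $u\ge0$, are completely positive and fix $I$.

By (3.1), the spectrum of $L$ is purely imaginary. Since $\theta_u$ is bounded, $L$ is diagonalizable. So for each $u$ the maps recur:

$$\theta_{ju}\to P\quad\text{along some sequence of integers }j\to\infty. \tag{3.9}$$

In particular $\theta_{-u}$ is completely positive as well.

We now use two standard facts. The range $\mathcal A$ of a completely positive projection $P$ fixing $I$ is a $C^*$-algebra, with the inherited matrix order, under the product $Y\circ Y'=P(YY')$ (Choi and Effros [14]). A completely positive, identity-preserving bijection of a $C^*$-algebra with completely positive inverse is a $*$-automorphism.

Thus the $\theta_u$ form a continuous group of automorphisms of $\mathcal A$. They permute the finitely many minimal central projections, and by continuity they fix each one. Hence $\theta_u$ fixes the center of $\mathcal A$ pointwise.

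**Step 3: the moments lie in $\mathcal A$.** Uniformly for $r\le\kappa^{-n+1/4}$ we have $N_r=o(N)$, by (3.5), (3.6) and $a\ge1$. Compare (2.3) with the same equations for $t$ and $r$ exchanged. For $t=u\kappa^{-n}$ this gives

$$T^rF_t-F_t=o(N),\qquad T^rG_t-G_t=o(N^2).$$

The map $Q_s^{D^2}$ in (3.8) is an average of powers $T^r$ in which $r$ has mean $O(\kappa^{-n+1/2})$. All but $o(1)$ of its weight lies in the above range of $r$. Hence $P\mathsf F_u=\mathsf F_u$ and $P\mathsf G_u=\mathsf G_u$. The limit of (2.3) is then

$$\mathsf F_{u+w}=\mathsf F_u+\theta_u\mathsf F_w,\qquad \mathsf G_{u+w}=\mathsf G_u+\theta_u\mathsf G_w+\mathsf S_u(\mathsf F_w)+\mathsf S_u(\mathsf F_w)^\dagger. \tag{3.10}$$

**Step 4: the first moment vanishes.** Differentiate $T^tP_\kappa=(1+\kappa^nL_\kappa)^tP_\kappa$ at fixed $t$. Since $P_\kappa$ and $L_\kappa$ are analytic,

$$\kappa\,(\partial_kT^t)P_\kappa\to nu\,L\theta_u .$$

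On the other hand $T^t(Y)=V_t^\dagger YV_t$ gives $\|\partial_kT^t\|\le2N_t$. As $b\le1$, we obtain $\gamma u\|L\theta_u\|\lesssim u^{1/2}$ for $u\ge1$. With (3.9), this forces $\gamma L=0$. Consequently $N^{-1}(\partial_kT^t)P\to0$.

Fix a Hermitian $Y\in\mathcal A$. Since $i\partial_kT^t(Y)=S_t(Y)-S_t(Y)^\dagger$, we conclude that $\mathsf S_u(Y)$ is Hermitian.

Put $Y'=\theta_uY$ and $\Delta=YV_t-V_tY'$. Then

$$\Delta^\dagger\Delta=T^t(Y^2)-T^t(Y)Y'-Y'T^t(Y)+Y'^2 .$$

Because $\theta_u$ is an automorphism, $P(\Delta^\dagger\Delta)\to\theta_u(Y\circ Y)-Y'\circ Y'=0$. For any state $\omega$ of the coin, the Cauchy–Schwarz inequality gives

$$|\omega(P(\Delta^\dagger X_t))|^2\le\omega(P(\Delta^\dagger\Delta))\,N_t^2=o(N^2).$$

But $\Delta^\dagger X_t=S_t(Y)-Y'F_t$. Therefore

$$Y'\circ\mathsf F_u=P\,\mathsf S_u(Y).$$

The right side is Hermitian, so $Y'\circ\mathsf F_u=\mathsf F_u\circ Y'$. Since $Y'$ ranges over all Hermitian elements of $\mathcal A$, the element $\mathsf F_u$ is central, and so it is fixed by every $\theta_w$. Now (3.10) gives $\mathsf F_{ju}=j\,\mathsf F_u$, while (3.7) gives $\|\mathsf F_{ju}\|=O(j^{1/2})$. Hence $\mathsf F_u=0$.

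**Step 5: the contradiction.** With $\mathsf F_u=0$, equation (3.10) gives

$$\mathsf G_{ju}=\sum_{l=0}^{j-1}\theta_{lu}\mathsf G_u ,$$

a sum of positive semidefinite operators. There are two cases, by (3.4).

- If $a\ge2$, then $\|\mathsf G_u\|\le j\|\mathsf G_{u/j}\|=O(j^{1-a})\to0$.
- If $b\le0$, the sum is bounded in $j$, so $\theta_{lu}\mathsf G_u\to0$. By (3.9), $\mathsf G_u=0$.

Either way every $\mathsf G_u$ vanishes, contrary to Step 1. So $n$ is even, and $\alpha_*\in\mathcal E$.

### C. Unital noise

Suppose that the noise is unital and $\alpha_*<1$. We show that the variance is bounded.

Take $\rho=I/D$. From $F_t^2\le G_t$, Fatou's lemma and (2.5), we have $E_k(Z-v)=0$ for almost every $k$. For such $k$ there is a Hermitian $B$ with $B-T(B)=F_1$. Put $\Xi=X_1+BV_1-V_1B$. Then $V_1^\dagger\Xi=0$, and (2.1) telescopes to

$$X_t=V_tB-BV_t+\sum_{j=0}^{t-1}V_{t-1-j}\,\Xi\,V_j. \tag{3.11}$$

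The terms of the sum are orthogonal in the Hilbert–Schmidt inner product, because $V_1^\dagger\Xi=0$. For unital noise $T$ preserves the trace, so each term has squared norm $\operatorname{Tr}\Xi^\dagger\Xi$. Thus $\operatorname{Tr}G_t/t\to\operatorname{Tr}\Xi^\dagger\Xi$. Since $\alpha_*<1$, Fatou's lemma gives $\Xi=0$ for almost every $k$. That is,

$$i\partial_kK_\mu=[K_\mu,B]\quad\text{for all }\mu. \tag{3.12}$$

We need a solution $B$ that is bounded uniformly in $k$. Let $\mathcal D_k$ be the linear map $B\mapsto([K_\mu,B])_\mu$. The coefficients of the characteristic polynomial of $\mathcal D_k^\dagger\mathcal D_k$ are smooth in $k$, and they are unchanged when all the $K_\mu$ are conjugated by one unitary. Equation (3.12) says that $\partial_kK_\mu$ is an infinitesimal conjugation of this kind. So these coefficients have zero derivative almost everywhere, and they are constant.

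The singular values of $\mathcal D_k$ are therefore independent of $k$, and the solution of (3.12) of least norm is uniformly bounded. Any solution, Hermitian or not, satisfies $X_t=V_tB-BV_t$. Hence $\Sigma_t$ is bounded and $\alpha_*=0$.

### D. Coins with a prescribed exponent

The exponents $0$, $1$ and $2$ occur for a two-level coin measured in the right/left basis, with $U$ equal to $\sigma_x$, the Hadamard matrix and $I$ respectively. Every other element of $\mathcal E$ has the form

$$\alpha=2-\frac{2r+1}{2m},\qquad m\ge1,\quad 0\le r\le2m-1,$$

and $\alpha>1$ exactly when $r\le m-1$. We build a mode whose amplitude changes with momentum at a rate of order $\kappa^r$ per step, and whose lifetime is of order $\kappa^{-2m}$.

Put $\xi=2k$, $\sigma=|\sin\xi|$ and

$$f(\xi)=\Big(1-\tfrac12\sin^{2m}\xi\Big)\sum_{j=0}^{2m}\frac{(i\sin^{r+1}\xi)^j}{j!}.$$

The sum differs from $\exp(i\sin^{r+1}\xi)$ by at most $\sigma^{2m}/6$. Hence

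$$1-\tfrac23\sigma^{2m}\le|f|\le1-\tfrac13\sigma^{2m}. \tag{3.13}$$

Also $|f'|\lesssim\sigma^r$ everywhere, and $|f'|\asymp\sigma^r$ for small $\sigma$. By the Fejér–Riesz theorem there is a trigonometric polynomial $g$ with $|g|^2=1-|f|^2$. It satisfies $|g|\asymp\sigma^m$ and $|g'|\lesssim\sigma^{m-1}$. In a basis $|+\rangle,|-\rangle$, define the unitary matrix

$$W(\xi)=\begin{pmatrix}f&-\bar g\\ g&\bar f\end{pmatrix}.$$

We consider two kinds of cycle.

- *Stopping.* Add a third level $|0\rangle$, on which $W$ acts as the identity. After $W$, apply the channel with Kraus operators $|+\rangle\langle+|$, $|0\rangle\langle-|$ and $|0\rangle\langle0|$.
- *Measuring.* After $W$, measure in the basis $|\pm\rangle$. We use this cycle only for $r\le m-1$.

Start in $|+\rangle$ and run $t$ cycles. Each record has a scalar amplitude. Let $\Omega_t(\xi)$ be the sum over records of the squared modulus of the derivative of that amplitude. By Parseval's identity, $\langle x^2\rangle$ is a constant multiple of $\int\Omega_t\,d\xi$.

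In both cases the record that stays in $|+\rangle$ has amplitude $f^t$. By (3.13), for large $t$,

$$\int\Omega_t\,d\xi\gtrsim\int_0^{t^{-1/(2m)}}t^2\xi^{2r}\,d\xi\asymp t^\alpha .$$

For the upper bounds put $\tau=\min(t,\sigma^{-2m})$. In the stopping case the other amplitudes are $f^jg$ with $j<t$. Using $|f|^j\le e^{-j\sigma^{2m}/3}$, we get

$$\Omega_t\lesssim\sigma^{2r}\tau^2+\sigma^{2m-2}\tau,\qquad \int\Omega_t\,d\xi\lesssim t^\alpha+t^{1/(2m)}\lesssim t^\alpha .$$

In the measuring case, the records are the paths of a Markov chain $\eta_j=\pm1$ with flip probability $|g|^2\le8/9$. For $\sigma\ne0$, let $\beta_j$ be the logarithmic derivative of the entry of $W$ used in cycle $j$. Then $\Omega_t=\mathbb E\,|\sum_j\beta_j|^2$ and $\mathbb E|\beta_j|^2=|f'|^2+|g'|^2\lesssim1$.

The number $\bar ff'+\bar gg'$ is purely imaginary and is $O(\sigma^r)$. The conditional mean of $\beta_j$ given the past is $\eta_{j-1}$ times this number. Subtracting the conditional means leaves a martingale with mean square $O(t)$. Since $\mathbb E\,\eta_j\eta_l=(1-2|g|^2)^{|j-l|}$, we obtain

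$$\Omega_t\lesssim t+\sigma^{2r}t\,\tau,\qquad\int\Omega_t\,d\xi\lesssim t^\alpha .$$

The same bound holds from $|-\rangle$.

It remains to build a cycle from the steps allowed in section II A. We use the standard factorization of paraunitary matrices [15], whose proof is short. After multiplication by a power of $e^{i\xi}$, we can write $W=\sum_{j=0}^hW_je^{ij\xi}$. If $h\ge1$, unitarity gives $W_0^\dagger W_h=0$. If $\Pi$ projects onto the range of $W_h$, then $e^{-i\xi\Pi}W$ has the same form with smaller $h$.

By induction, $W$ is a product of factors $e^{\pm2ik\Pi}$ and a constant unitary $W_c$ on the right. Moreover $e^{\pm2ik\Pi}=e^{\pm ik(2\Pi-I)}e^{\pm ikI}$. Hence

$$W(2k)=e^{-ikZ_\ell}\cdots e^{-ikZ_1}W_c,\qquad Z_j=Z_j^\dagger,\quad Z_j^2=I .$$

Enlarge the coin by a clock with states $1,\dots,\ell$, and set $Z=\sum_j|j\rangle\langle j|\otimes Z_j$. The flip $U$ advances the clock cyclically, and applies $W_c$ on passing from $\ell$ to $1$. The noise measures the clock and, if the result is $\ell$, applies the stopping channel or the measurement. Then $\ell$ steps make one cycle. In the measuring case the whole noise is a projective measurement, so it is unital.

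Finally, start this walk from $I/D$. The state with clock $\ell$ and level $|+\rangle$ has weight $1/D$, so the lower bound persists. The incomplete cycles at the beginning and end change $\|X_t\|$ by $O(1)$, by (2.1), so the upper bound persists too. Thus $\langle x^2\rangle_t\asymp t^\alpha$. Since $\alpha<2$ we have $v=0$, and Theorem 1 gives $\alpha_*=\alpha$.

Together with sections II D, III B and III C, this completes the classification.

**Theorem 3.** *For any walk with a finite-dimensional decoherent coin, all full-rank initial coin states and almost all pure ones have the same exponent $\alpha_*$, and no state has a larger one. The set of values of $\alpha_*$ over all such walks is exactly the set $\mathcal E$ of (1.2). Over walks with unital noise it is exactly $\mathcal E\setminus(0,1)$, and each of these values is attained with noise that is a projective measurement.*

## IV. Conclusions

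The linear law (1.1) is one case of a general statement. With any finite coin and any coin noise, the variance is bounded or follows a pure power law with rational exponent. Growth such as $t\log t$, irrational exponents and oscillating leading coefficients never occur. From a generic initial state, $t^{1/2}$, $t^{5/4}$ and $t^{3/2}$ are all possible, whereas $t^{4/3}$ and $t^{5/3}$ are not.

This answers, for the variance, the question raised in [1] about additional eigenvalues of modulus one. They need only appear at isolated momenta to destroy diffusion. A two-level coin is enough: a Hadamard walk whose flip is occasionally skipped has variance of order $t^{3/2}$.

Two questions remain open. For the null set of initial states with $\alpha<\alpha_*$, we have shown that $\alpha$ is rational with denominator at most $D^2/2$, but we have not determined which values occur. We also do not know the smallest coin that realizes a given exponent, for which Proposition 2 gives only a lower bound.
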